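\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\hA}{\widehat{\mathbb A}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sH}{\mathscr H}
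\newcommand{\fY}{\mathfrak Y}
\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[Virtual and Naive Curve Counts]{Virtual and Naive Curve Counts on Log Calabi--Yau Pairs via a Mirror Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any log Calabi--Yau pair $(X,D)$ with $D$ the support of a nef divisor, we express the descendant log Gromov--Witten invariants giving the trace on the Gross--Siebert mirror algebra in terms of the naive curve counts of Keel--Yu. The formula involves one power series for each divisor covered by complete rational curves in $X\setminus D$. In particular, the two counts agree when $X\setminus D$ is affine, with no dense torus or maximal degeneracy assumption. We also show that the nef hypothesis cannot be removed: in every dimension at least three, there is a compactification of an affine log Calabi--Yau variety containing a torus for which the Gross--Siebert and Keel--Yu structure constants differ.
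\end{abstract}

\maketitle

\section{Introduction}

There are two ways to count rational curves in a log Calabi--Yau pair $(X,D)$ which pass through a general point and have prescribed contact with $D$. The virtual count computes the trace on the mirror algebra of Gross and Siebert \cite{GS19}, and the naive count computes the trace on that of Keel and Yu \cite{KY}. Johnston \cite[Theorem 1.1]{J22} proved that the counts agree under three hypotheses: $U=X\setminus D$ is affine; $U$ contains a dense torus or $(X,D)$ is maximally degenerate in the sense of \cite[Assumption 1.1]{GS22}; and $D$ supports a nef divisor. We determine the role of each. The second is unnecessary. The first can be dropped at the price of a change of variables, which we call the mirror map. The third was expected to be removable, and is not.

To state the results, let $X$ be a smooth connected projective variety of dimension $n$ over an algebraically closed field $\kk$ of characteristic $0$, with an snc divisor $D=\sum_{i\in I}D_i$. We call $(X,D)$ \emph{log Calabi--Yau} if $K_X+D\equiv\sum a_iD_i$ with $a_i\in\QQ_{\ge0}$, and we fix such an expression. We say that $D$ \emph{supports a nef divisor} if $D'=\sum b_iD_i$ is nef for some $b_i>0$. Let $B$ be the part of the dual cone complex of $D$ spanned by the components with $a_i=0$.

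Fix $\bP=(p_1,\dots,p_k)\in B(\ZZ)^k$ with $k\ge2$, and an effective numerical class $\bA\in NE(X)$. For $x\in U$, let $\sM(X,\bP,\bA)_x$ be the space of genus $0$ stable log maps of class $\bA$ with contact orders $p_1,\dots,p_k,0$ at markings $x_1,\dots,x_k,x_\out$, and with $x_\out$ mapping to $x$. Set
\[N(\bP,\bA)=\int_{[\sM(X,\bP,\bA)_x]^{vir}}\psi_{x_\out}^{k-2}.\]
For $\mu=(\PP^1,z_1,\dots,z_k,z_\out)\in\sM_{0,k+1}$ and general $x$, let $\eta_\mu(\bP,\bA)$ be the number of these maps whose domain is $\mu$. For general $\mu$ this is the naive count $\eta(\bP,\bA)$ of \cite[Definition 1.1]{KY}.

A nonzero $p\in B(\ZZ)$ is a valuation $m\ord_E$, where $E$ is a boundary divisor on a blowup of $X$ along strata. For a prime divisor $S\subset X$, let $p(S)$ be its value on a local equation of $S$, and put $0(S)=0$.

\begin{theorem}\label{main}
Let $(X,D)$ be log Calabi--Yau, with $D$ the support of a nef divisor. To each prime divisor $S\not\subset D$ one can attach a series $g_S\in\QQ[[NE(X)]]$ with constant term $1$, such that for every $\bP$ and every $\mu$,
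\begin{equation}\label{formula}
\sum_{\bA}N(\bP,\bA)\,t^{\bA}=\sum_{\bA}\eta_\mu(\bP,\bA)\,t^{\bA}\prod_S g_S^{\,\bA\cdot S-\sum_ip_i(S)}.
\end{equation}
We have $g_S=1$ unless $S\cap U$ is covered by complete rational curves. Up to any given degree, only finitely many $g_S$ differ from $1$.
\end{theorem}

\begin{corollary}\label{equal}
If moreover no divisor of $U$ is covered by complete rational curves, for instance if $U$ is affine, then $N(\bP,\bA)=\eta_\mu(\bP,\bA)$ for all $\bP$, $\bA$ and $\mu$.
\end{corollary}

Let $R_{(X,D)}$ be the completed Gross--Siebert mirror algebra, with basis $\vartheta_p$ for $p\in B(\ZZ)$, and let $\langle\,\cdot\,\rangle$ denote the coefficient of the unit $\vartheta_0$. By \cite[Theorem 1.3]{J24}, for every log Calabi--Yau pair the left side of \eqref{formula} equals $\langle\vartheta_{p_1}\cdots\vartheta_{p_k}\rangle$. This has the following consequence.

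\begin{corollary}\label{frob}
Let $(X,D)$ be as in Theorem \ref{main}. After rescaling the theta functions by units and applying an automorphism of $\QQ[[NE(X)]]$, the algebra $R_{(X,D)}$ satisfies
\[\langle\vartheta_{p_1}\cdots\vartheta_{p_k}\rangle=\sum_\bA\eta(\bP,\bA)\,t^\bA .\]
In the situation of Corollary \ref{equal} no modification is needed. In particular, the weak naive Frobenius structure conjecture \cite[Conjecture 1.4]{M} holds for every smooth Fano variety with an snc anticanonical divisor.
\end{corollary}

The following example shows that the mirror map can be nontrivial. We return to it in Section \ref{compare}.

\begin{example}\label{running}
Let $X=\mathbb F_2$, and let $D$ be the sum of two general sections of square $2$. Then $D$ is nef and anticanonical, and the only complete curve in $U$ is the negative section $\sigma$. Here $g_\sigma=1+t^\sigma$.
\end{example}

It was expected in \cite[Remark 1.3(3)]{J22} and in the introduction of \cite{KWY} that the logarithmic and non-archimedean constructions agree whenever both are defined. For affine $U$ of dimension at most $2$ the nef hypothesis is automatic, since $D$ then supports an ample divisor \cite{G}. In all higher dimensions the expectation fails.

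\begin{theorem}\label{counter}
\begin{enumerate}
\item For every $n\ge3$ there is a log Calabi--Yau pair of dimension $n$, with $U$ affine and containing a dense torus, and a pair $\bP=(p_1,p_2)$, such that $\eta(\bP,\bA)=0$ for all $\bA$ but $N(\bP,\bA)>0$ for some $\bA$.
\item There is a fourfold with $K_X+D=0$, with $U$ affine and containing a dense torus, such that $\eta(\bP,\bA)=0$ and $N(\bP,\bA)=-1$ for some $\bP=(p_1,p_2)$ and $\bA$.
\end{enumerate}
In both cases the $\vartheta_0$ coefficient of $\vartheta_{p_1}\vartheta_{p_2}$ is different in the Gross--Siebert and Keel--Yu algebras.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Formula \eqref{formula} can be inverted, so $\eta_\mu$ is the same for every configuration $\mu$ of distinct points.
\item By Corollary \ref{equal}, the coefficient in Theorem \ref{counter}(1) vanishes on every compactification whose boundary supports a nef divisor. So the Gross--Siebert structure constants of an affine $U$ depend on the compactification. We make no claim about isomorphisms which ignore the theta bases.
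\item Theorem \ref{main} concerns traces. Recovering the product from the trace requires non-degeneracy, which we do not address. Without the nef hypothesis we describe the contributing curves (Theorem \ref{shape}), but give no formula for $N$.
\end{enumerate}
\end{remark}

We begin by recalling tropical types and naive counts. We then study a Jacobian attached to a family of log maps, and use it to show that all markings of a contributing curve lie on one component. This is enough for Corollary \ref{equal}. In general the curve also carries rational tails. We construct $g_S$ as a local count of such tails, and show that different tails contribute independently. Theorem \ref{main} follows. The last section contains the counterexamples.

\subsection{Related Work}

The proof in \cite{J22} moves the point constraint to a zero stratum and uses broken line types, so it needs a maximal boundary. In \cite{J25}, Johnston removes this assumption for log resolutions of Fano pairs, when each $p_i$ is the primitive contact order with the strict transform of a boundary component. Budur \cite{B} uses the theorem of \cite{J22} to compare loop cohomology with $R_{(X,D)}$. From \cite{J22} we take the use of the nef divisor in Lemma \ref{nef}, and the idea of trading the $\psi$ class for a fixed domain. Lemma \ref{naive} is essentially in \cite[Section 3]{KY}. Our Jacobian argument is related to the use of the volume form in the theory of skeletal curves in \cite{KY}.

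The series $g_S$ are analogous to the open Gromov--Witten series attached to the toric divisors of a semi-Fano toric manifold, which Chan, Lau, Leung and Tseng \cite{CLLT} relate to the toric mirror map. The rigidity of tails, Lemma \ref{wedge}, adapts the argument of de Fernex and Docampo \cite{dFD} on wedges in the Nash problem.

\section{Tropical Types and Naive Counts}

We measure degrees with a fixed ample class $L$. Let $\sM(X,\bP,\bA)$ be the stack of basic stable log maps \cite{AC,GS13}, without the point constraint. It is a proper Deligne--Mumford stack, finite over the stack of ordinary stable maps. The virtual class of $\sM(X,\bP,\bA)_x$ comes from the obstruction theory $(R\pi_*f^*T_X^{log}(-x_\out))^\vee$ relative to the stack of prestable log maps to the Artin fan. The number $N(\bP,\bA)$ is independent of $x$. We write $K$ for an algebraic closure of $\kk(U)$, and will often take $x\in U(K)$ to be the generic point.

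Every geometric point of $\sM(X,\bP,\bA)$ pulls back to a log map $f:C\to X$ over a standard log point. Each component $C_v$ then has a position $h(v)\in\NN^I$, with $h_i(v)>0$ exactly when $f(C_v)\subset D_i$. Each special point $y\in C_v$ has an outgoing contact order $u(v,y)\in\ZZ^I$. If $y$ joins $C_v$ to $C_{v'}$, then $h(v')-h(v)$ is a positive multiple of $u(v,y)$. If $h_i(v)=0$, then $C_v$ meets $D_i$ only at special points, with multiplicities $u_i(v,y)$. The balancing condition \cite[Proposition 2.27]{ACGS} reads
\begin{equation}\label{bal}
D_i\cdot C_v=\sum_yu_i(v,y).
\end{equation}

The \emph{branch} of $C_v$ at a special point $y$ is $y$ itself if $y$ is a marking. If $y$ is a node, it is the connected subcurve $C'$ which $y$ separates from $C_v$. Summing \eqref{bal} over $C'$ gives
\begin{equation}\label{branch}
D_i\cdot C'=-u_i(v,y)+\sum_{x_j\in C'}(p_j)_i.
\end{equation}
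Define $w(u)=\sum a_iu_i$. Then $w(p_j)=0$ and $w(h(v))\ge0$.

\begin{lemma}\label{integral}
Suppose $w(h(v))=0$. Then $w(u(v,y))$ is a non-negative integer for every special point $y\in C_v$. If it is zero and $y$ joins $C_v$ to $C_{v'}$, then $w(h(v'))=0$.
\end{lemma}

\begin{proof}
At a marking the number is zero. At a node it equals $-(K_X+D)\cdot C'$ by \eqref{branch}, so it is an integer. It is also a positive multiple of $w(h(v'))$.
\end{proof}

Let $R_d\subset U$ be the union of the complete rational curves in $U$ of degree at most $d$.

\begin{lemma}\label{nef}
Suppose $D$ supports a nef divisor $D'$.
\begin{enumerate}
\item A stable map of $D'$-degree zero whose image meets $U$ has image in $U$.
\item If $h(v)=0$, every branch of $C_v$ which contains no marking maps into $U$.
\item $R_d$ is a proper closed subset of $U$, and its formation commutes with extension of the ground field.
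\end{enumerate}
\end{lemma}

\begin{proof}
In (1) every component has $D'$-degree zero, so a component which meets $U$ misses $D$. Now use connectedness.

In (2) all $u_i(v,y)$ are non-negative, and $D'\cdot C'=-\sum b_iu_i(v,y)$ by \eqref{branch}. Hence $u(v,y)=0$. So the branch meets $U$ and has $D'$-degree zero, and (1) applies.

By (1), $R_d$ is the intersection of $U$ with the images of the evaluation maps on $\overline{\sM}_{0,1}(X,\beta)$, for $D'\cdot\beta=0$ and $0<L\cdot\beta\le d$. So it is closed. Complete rational curves in $U$ have $K_X$-degree zero, so they are not free, and $R_d\ne U$.
\end{proof}

Let $\sH=\sH_\mu(\bP,\bA)$ be the scheme of log maps of class $\bA$ and contact orders $\bP$, with domain $\mu$ and with $z_\out$ mapping to $U$. Then $\eta_\mu(\bP,\bA)$ is the number of $K$-points of $\sH$ over the generic point $x$.

\begin{lemma}\label{naive}
Let $\gamma$ be such a $K$-point. Then $\gamma^*T_X^{log}$ is trivial, and evaluation at $z_\out$ is \'etale at $\gamma$. The curve $\gamma$ misses every closed subset of $U$ of codimension at least two defined over $\kk$. For a prime divisor $S\not\subset D$ defined over $\kk$, it meets $S\cap U$ transversely in $\bA\cdot S-\sum p_i(S)$ points. These points are unmarked and map to the generic point of $S$.
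\end{lemma}

\begin{proof}
The tangent and obstruction spaces of $\sH$ are $H^0$ and $H^1$ of $\gamma^*T_X^{log}$. Since $x$ is generic and the characteristic is zero, $H^0$ surjects onto $T_xU$. So the bundle has no negative summand. Its degree is $-\sum w(p_i)=0$, so it is trivial. Hence $\sH$ is smooth at $\gamma$, and its tangent space maps isomorphically to every fibre of $\gamma^*T_X^{log}$.

It follows that $\gamma$ lies over a generic point of $\sH$, and that $\sH\times\PP^1\to X\times\PP^1$ is \'etale along $\{\gamma\}\times\gamma^{-1}(U)$. Under this \'etale map, the preimage of a set of codimension two cannot dominate a component of $\sH$. The preimage of $S\times\PP^1$ is a reduced divisor whose generic points map to that of $S$, which gives transversality. A marking with contact order zero maps to the generic point of $U$. If $p_i=m\ord_E$, evaluation at $z_i$ is a smooth map to $E$, so $z_i$ maps to the generic point of $E$. The local intersection number with $S$ at $z_i$ is therefore $p_i(S)$.
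\end{proof}

\section{The Jacobian of a Family of Log Curves}

In this section $(X,D)$ is an arbitrary log Calabi--Yau pair.

\begin{theorem}\label{shape}
Fix $\bP$, $\bA$ and $\mu$. For $x$ in a dense open subset of $U$, every point of $\sM(X,\bP,\bA)_x$ has the following properties.
\begin{enumerate}
\item The component containing $x_\out$ is not contracted when the domain is stabilized.
\item If the domain stabilizes to $\mu$, then all markings lie on this component.
\end{enumerate}
\end{theorem}

Each property fails on a constructible set. If this set dominates $U$, there is a smooth variety $T$ mapping into it such that evaluation $T\to U$ at $x_\out$ is \'etale. It is therefore enough to verify the property at one point of such a $T$, where in case (2) all domains stabilize to $\mu$.

After shrinking $T$ and passing to an \'etale cover, we may assume that the tropical type is constant, the nodes are sections, and the log structure has a constant chart. Pull the family back to the product $T^\dagger$ of $T$ with the standard log point, whose generator we call $\eps$. Fix a closed point $s\in T$, with fibre $f:C\to X$. The log tangent space of $T^\dagger$ at $s$ is $V=T_sT\oplus\kk\theta$, where $\theta$ is dual to $d\log\eps$.

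Let $\mathcal T$ be the restriction to $C$ of the log tangent bundle over $\kk$ of the total space, and let $\cE=f^*T_X^{log}$. Since the family is log smooth, we have an exact sequence of vector bundles and a differential
\[0\to T_C^{log}\to\mathcal T\to V\otimes\cO_C\to0,\qquad df:\mathcal T\to\cE.\]
At a point of $X$, the kernel of $T_X^{log}\to T_X$ has a canonical basis indexed by the $D_i$ through that point. So $u(v,y)$ is a vector in the fibre $\cE_y$, and $h(v)$ is a section of $\cE|_{C_v}$ which is either zero or nowhere zero.

Let $z$ be a coordinate on $C_v$ centred at a special point $y$. A local equation of $D_i$ pulls back to a unit times $\eps^{h_i(v)}z^{u_i(v,y)}$. Taking $d\log$ gives two facts.
\begin{enumerate}
\item[(a)] At $y$, the generator $z\partial_z$ of $T_C^{log}$ maps to $u(v,y)$.
\item[(b)] Over $C_v$, the vector $\theta$ has a lift to $\mathcal T$ which maps to $h(v)$. This is the lift which kills $d\log z$ and the differentials of functions.
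\end{enumerate}

For $\xi=(\xi_1,\dots,\xi_{n-1})\in V^{n-1}$, define the \emph{Jacobian}
\[J_\xi:T_C^{log}\to\det\cE,\qquad\delta\mapsto df(\delta)\wedge df(\tilde\xi_1)\wedge\dots\wedge df(\tilde\xi_{n-1}).\]
It does not depend on the local lifts $\tilde\xi_a$, so it is a section of a line bundle on the whole of $C$. If $df$ is surjective at a point and nonzero on $T_C^{log}$ there, then some $J_\xi$ is nonzero at that point.

\begin{lemma}\label{active}
Fix $\xi$, and suppose $w(h(v))=0$. Call a special point $y\in C_v$ \emph{active} if $J_\xi(y)\ne0$ and $w(u(v,y))=0$.
\begin{enumerate}
\item If $J_\xi$ is not identically zero on $C_v$, then $C_v$ has at least two active points.
\item The branch at an active point contains a marking.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{bal}, $J_\xi|_{C_v}$ is a section of a line bundle of degree $-2+\sum_y(1-w(u(v,y)))$, where $y$ runs over the special points. If it is nonzero, then
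\[\sum_y\big(1-w(u(v,y))-\ord_yJ_\xi\big)\ge2.\]
By Lemma \ref{integral}, a term equals $1$ if $y$ is active and is at most $0$ otherwise. This proves (1).

An active node is also active on the adjacent component $C_{v'}$, and $w(h(v'))=0$. By (1), $C_{v'}$ has a second active point, whose branch is smaller. So (2) follows by induction.
\end{proof}

\begin{lemma}\label{radial}
Suppose $w(h(v))=0$. Let $y\in C_v$ be a special point at which $df$ is surjective, with $u(v,y)\in\QQ h(v)$. Then at least two other special points of $C_v$ have branches containing a marking.
\end{lemma}

\begin{proof}
We induct on the number of components in the branches at the other special points.

Suppose first that $df(T_C^{log})$ is not contained in the span of $h(v)$ at a general point of $C_v$. Since $df$ is surjective there, some $J_\xi$ is nonzero on $C_v$. If $h(v)\ne0$, then by (b) we may take $\xi_1=\theta$. Whether or not $h(v)=0$, facts (a) and (b) now give $J_\xi(y)=0$. So $y$ is not active, and Lemma \ref{active} applies.

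Otherwise $df(T_C^{log})\subset\cO\cdot h(v)$ along all of $C_v$. Then $f$ is constant on $C_v$. By (a), every contact order at $v$ is a multiple of $h(v)$, so $w$ vanishes on it. The map $df$ induces a map $V\otimes\cO\to\cE|_{C_v}/\cO h(v)$ of trivial bundles. It is surjective at $y$, hence everywhere. By (b), $df$ is surjective at every point of $C_v$.

By stability, $C_v$ has at least two special points $y'\ne y$. We check that each of their branches contains a marking. This is clear if $y'$ is a marking. If $y'$ is a node with $u(v,y')\ne0$, it is active for some $\xi$, and Lemma \ref{active} applies. If $y'$ is a node with $u(v,y')=0$, the inductive hypothesis applies to $y'$ on the adjacent component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Let $C_v$ contain $x_\out$. Then $h(v)=0$, and $df$ is surjective at $x_\out$ because $T\to U$ is \'etale. By Lemma \ref{radial}, three branches of $C_v$ contain markings. This proves (1).

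For (2), stabilization identifies the family of components $C_v$ with $T\times\PP^1$. The branch at the constant point $z_i$ contains the single marking $x_i$. The remaining nodes $y_1,\dots,y_r$ of $C_v$ may move with $s$, and their branches contain no marking.

Extend a basis $\partial_1,\dots,\partial_n$ of $T_sT$ to constant vector fields along $\{s\}\times\PP^1$ which kill $d\log\eps$. These are sections of $\mathcal T|_{C_v}$ away from the $y_j$. So
\[\Theta=df(\partial_1)\wedge\dots\wedge df(\partial_n)\]
is a rational section of $\det\cE|_{C_v}$ which is regular away from the $y_j$ and nonzero at $z_\out$.

Near $y_j$, use a coordinate $z$ vanishing along the moving section $y_j$. Then $\partial_a$ is a regular section of $\mathcal T$ plus a constant multiple of $z^{-1}\cdot z\partial_z$. Hence $\Theta$ has at most a simple pole at $y_j$, and its polar part is a linear combination of values $J_\xi(y_j)$. If $w(u(v,y_j))=0$, these values vanish by Lemma \ref{active}(2). Otherwise $w(u(v,y_j))\ge1$. Setting $u(v,y)=0$ at non-special points, we conclude that
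\[\ord_y\Theta+w(u(v,y))\ge0\qquad\text{for all }y\in C_v.\]
These numbers sum to zero by \eqref{bal}, so they all vanish. In particular $w(u(v,z_i))=0$ and $\Theta(z_i)\ne0$, so $df$ is surjective at $z_i$.

Suppose $z_i$ is a node, with adjacent component $C_{v'}$. Then $h(v')$ is a positive multiple of $u(v,z_i)$, so Lemma \ref{radial} applies to $z_i\in C_{v'}$. It produces two markings in the branch of $C_v$ at $z_i$, a contradiction.
\end{proof}

\section{Local Contributions of Rational Tails}\label{local}

In this section and the next, $D$ supports a nef divisor $D'$. Prime divisors $S\not\subset D$ are always defined over $\kk$, and the remaining constructions take place over $K$. By Lemma \ref{nef}, $R_d$ is contained in $S$ in a neighbourhood of the generic point of $S$.

We first show that a tail attached to a transverse arc at a generic point of $S$ cannot be smoothed into the arc. The method is that of \cite{dFD}.

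\begin{lemma}\label{wedge}
Let $e\in U(K)$ lie over the generic point of $S$. Let $\Delta=\Spec K[[\eps,z]]$, let $\Delta'\to\Delta$ be proper and birational with $\Delta'$ integral, and let $F:\Delta'\to U_K$ be a $K$-morphism. Suppose that $F$ restricts on the strict transform of $\{\eps=0\}$ to an arc centred at $e$ and transverse to $S$. Then $F$ factors through $\Delta$.
\end{lemma}

\begin{proof}
We may replace $\Delta'$ by a sequence of point blowups on which $F$ is defined, of minimal length. Suppose the sequence is not empty. By minimality, $F$ contracts no $(-1)$-curve. Write $K_{\Delta'/\Delta}=\sum k_GG$, where $G$ runs over the exceptional curves, so $k_G\ge1$. Choose \'etale coordinates $y,y_1,\dots,y_{n-1}$ over $\kk$ at the generic point of $S$, with $S=\{y=0\}$. Put $v_G=\ord_GF^*y$. We claim that
\begin{equation}\label{claim}
v_G>k_G\qquad\text{if $F(G)$ is a curve through $e$.}
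\end{equation}

The bundle $F^*K_U$ has degree zero on every exceptional curve, so it has a generator $\omega$. Let $\xi$ be a list of $n-2$ derivations of $K$ over $\kk$, acting on the coefficients of power series. The function $J=\omega(\partial_\eps,\partial_z,\xi)$ is regular away from the closed point of $\Delta$, so it lies in $K[[\eps,z]]$.

At a point of $G$ mapping to $e$, take local parameters $\eps',z'$ with $G=\{\eps'=0\}$. Let $\xi'$ be the same derivations acting on the coefficients of $K[[\eps',z']]$. By the chain rule they differ from $\xi$ by combinations of $\partial_\eps$ and $\partial_z$. Hence
\[J':=\omega(\partial_{\eps'},\partial_{z'},\xi')=\frac{\partial(\eps,z)}{\partial(\eps',z')}\,J,\qquad\text{and so}\quad\ord_GJ'\ge k_G.\]

The curve $F(G)$ lies in some $R_d$ and contains $e$, so it lies in $S_K$ and $v_G\ge1$. Viewed over $\kk$, the map $G\to S$ is dominant. So $y_1,\dots,y_{n-1}$ restrict to elements of $K(G)$ which are algebraically independent over $\kk$, and they do not all lie in $K$. The $\kk$-derivations of $K(G)$ are spanned, over $K((z'))$, by $\partial_{z'}$ and the coefficientwise derivations. We can therefore choose $\xi$ so that the Jacobian determinant of $y_1,\dots,y_{n-1}$ with respect to $(\partial_{z'},\xi')$ is nonzero on $G$. These $n-1$ derivations kill $\eps'$, so their values on $F^*y$ have order at least $v_G$. The function $\partial_{\eps'}F^*y$ has order $v_G-1$. Thus $\ord_GJ'=v_G-1$, which proves \eqref{claim}.

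Let $G_0$ be an exceptional curve meeting the strict transform of $\{\eps=0\}$. Transversality gives $v_{G_0}\le1\le k_{G_0}$. By \eqref{claim}, $G_0$ is contracted to $e$. Let $Z$ be the connected component containing $G_0$ of the union of the contracted curves. It is not the whole exceptional locus, since that contains a $(-1)$-curve. Near $Z$, write
\[\operatorname{div}(F^*y)-K_{\Delta'/\Delta}=E_1+E_2,\qquad E_1=\sum_{G\subset Z}(v_G-k_G)G.\]
By \eqref{claim}, $E_2$ is effective and meets $Z$. It has no component in $Z$. For $G\subset Z$ we have $G^2\le-2$, so $K_{\Delta'/\Delta}\cdot G\ge0$. Hence $E_1\cdot G\le0$ for all $G\subset Z$, with strict inequality for some $G$. Since $Z$ is connected and negative definite, all coefficients of $E_1$ are positive. This contradicts $v_{G_0}\le k_{G_0}$.
\end{proof}

Next we build targets which agree with $X$ near the tails and are trivial elsewhere. Write $\hA^n=\operatorname{Spf}K[[s_1,\dots,s_n]]$.

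\begin{definition}
Let $\Lambda$ be a point or a smooth connected curve over $K$. A \emph{gluing datum} over $\Lambda$ is a projective family $\cP\to\Lambda$ of genus $0$ prestable curves, with disjoint sections $o,q_1,\dots,q_r$ of the smooth locus, and a chart at each $q_j$. A \emph{chart of type $S_j$} consists of:
\begin{enumerate}
\item an \'etale map $W_j\to\cP$ which is an isomorphism over $q_j$, and misses the nodes and the other sections;
\item a morphism $G_j:W_j\times\hA^n\to U_K$ with $\partial G_j/\partial s$ invertible along $s=0$.
\end{enumerate}
We require that $\gamma_j=G_j|_{s=0}$ maps $q_j$ to a point $e_j\in U(K)$ over the generic point of $S_j$, and is transverse to $S_j$ there on each fibre.
\end{definition}

Let $Z_j\subset W_j\times X$ be the union of the graph of $\gamma_j$ and $q_j\times X$. Over $W_j\setminus q_j$, the map $G_j$ identifies the completion of $W_j\times X$ along $Z_j$ with $(W_j\setminus q_j)\times\hA^n$. We use this to glue these completions to $(\cP\setminus\bigcup q_j)\times\hA^n$. On the $m$-th infinitesimal neighbourhoods this is a pushout of an open immersion and an \'etale map, which exists \cite{R}. We obtain nilpotent thickenings $Y_1\subset Y_2\subset\cdots$. Here $Y_1$ is the projective $\Lambda$-scheme obtained by attaching a copy of $X\times\Lambda$ to $\cP$ along each $q_j$. The union $\fY$ of the $Y_m$ is formally smooth over $\cP$ of relative dimension $n$. It does not change if $W_j$ is replaced by a smaller \'etale neighbourhood.

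Let $\fB$ be the stack of genus $0$ prestable curves $C$ with a map $c$ to a fibre of $\cP$ which is an isomorphism except over finitely many smooth points different from $o$. It is smooth over $\Lambda$ of relative dimension zero. Fix classes $\beta=(\beta_1,\dots,\beta_r)$ with $D'\cdot\beta_j=0$. Let $\sN_\beta$ parametrize objects of $\fB$ together with a stable lift $f:C\to\fY$ of $c$, such that $f(o)=0\in\hA^n$ and $c^{-1}(q_j)$ has class $\beta_j$ in $X$. By Lemma \ref{nef}, the tails $c^{-1}(q_j)$ map into $U$.

\begin{proposition}\label{proper}
$\sN_\beta$ is a Deligne--Mumford stack, proper over $\Lambda$.
\end{proposition}

\begin{proof}
Let $\sN^m$ be the stack of those maps which factor through $Y_m$. Then $\sN^1$ is a space of stable maps to $Y_1$, and $\sN^1\subset\sN^2\subset\cdots$ are nilpotent thickenings of finite type. All of them are proper over $\Lambda$, and we must show that the sequence stabilizes.

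We first show that every formal family over $K[[\eps]]$ factors through $Y_1$. Its domain algebraizes to a curve $C\to\cP_{K[[\eps]]}$. Fix $j$, and let $\Delta=\Spec K[[\eps,z]]$ be the completion of $\cP_{K[[\eps]]}$ at the closed point of $q_j=\{z=0\}$. The base change $C_\Delta$ is reduced and proper over $\Delta$. By Grothendieck's existence theorem, the family gives a morphism $F:C_\Delta\to X$. It lands in $U$, since the closed fibre does. Let $\Delta'\subset C_\Delta$ be the component dominating $\Delta$. By Lemma \ref{wedge}, $F|_{\Delta'}$ descends to $\Delta$. Since $\partial G_j/\partial s$ is invertible, the descended map is $G_j(\,\cdot\,,\sigma_j)$ for a unique $\sigma_j\in(\eps K[[\eps,z]])^n$.

Away from the $q_j$, the map $c$ is an isomorphism modulo each power of $\eps$, and $f$ is an $n$-tuple $\varphi$ of functions. The Laurent expansion of $\varphi$ at $q_j$ is $\sigma_j$, which has no pole. So $\varphi$ is regular on the whole curve, hence constant. It vanishes at $o$, so $\varphi=0$ and $\sigma_j=0$. Thus $\Delta'$ maps to the graph of $\gamma_j$.

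Any other component of $C_\Delta$ is the closure of part of a tail in the generic fibre. Let $\delta$ be the geometric point of $\Delta$ at which that tail is attached. By stability the tail is nonconstant, so $\gamma_j(\delta)\in R_d$ for $d=L\cdot\beta_j$. This point specializes to $e_j$, so it lies in $S_j$. Transversality gives $z(\delta)=0$. Therefore every component of $C_\Delta$ maps to $Z_j$, and the family factors through $Y_1$.

Now let $\mathcal J$ be the ideal of $\sN^1$. The locus $\mathcal J^m=0$ lies in $\sN^m$. So the sheaves $\mathcal J^m/\mathcal J^{m+1}$ are well defined and coherent on $\sN^1$, and their supports decrease with $m$. At a $K$-point of $\sN_\beta$, all tangent vectors lie in $\sN^2$, so the complete local ring is noetherian. We have shown that every local $K$-homomorphism from this ring to $K[[\eps]]$ kills $\mathcal J$. By curve selection, $\mathcal J$ is nilpotent in this ring. Hence the supports have empty intersection, and one of them is empty. For this $m$ we have $\mathcal J^m=0$ on every $\sN^{m'}$, so $\sN_\beta=\sN^m$.
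\end{proof}

Since $\fY\to\cP$ is formally smooth, the local extensions of $f$ across a square-zero extension of the base form a torsor under $f^*T_{\fY/\cP}(-o)$ tensored with the ideal. As for ordinary stable maps, this gives a perfect obstruction theory $(R\pi_*f^*T_{\fY/\cP}(-o))^\vee$ for $\sN_\beta\to\fB$. It has rank zero, because $T_{\fY/\cP}$ is trivial along $\cP$ and the tails have $K_X$-degree zero. By Proposition \ref{proper} and compatibility of virtual classes with base change \cite[Section 7]{BF}, all fibres of $\sN_\beta\to\Lambda$ have the same virtual degree. We call it the \emph{degree of the datum in class $\beta$}.

\begin{proposition}\label{factor}
Consider gluing data over a point with $\cP=\PP^1$.
\begin{enumerate}
\item If $r=1$, the degree depends only on $S=S_1$ and $\beta=\beta_1$. Denote it by $c_{S,\beta}$.
\item For any $r$, the degree is $\prod_jc_{S_j,\beta_j}$.
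\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take two charts $G,G'$ of type $S$. We may assume $o=\infty$ and $q=0$ for both. Any two $\kk$-embeddings of $\kk(S)$ in $K$ differ by an automorphism of $K$, and such automorphisms preserve degrees. So we may assume that the charts have the same centre $e$. After refining, they also have the same domain $W$.

Choose \'etale coordinates $\mathbf y:U'\to\Aff^n$ near $e$ in which $S$ is a coordinate hyperplane. Consider the map
\[(1-\lambda)\,\mathbf y\circ G+\lambda\,\mathbf y\circ G':\ W\times\Aff^1\times\hA^n\to\Aff^n.\]
On an \'etale neighbourhood of $q\times\Aff^1$, it lifts to a map to $U'$ which sends $q\times\Aff^1\times\{0\}$ to $e$. Invertibility and transversality at $q$ hold for $\lambda$ in an open set $\Lambda\subset\Aff^1$ containing $0$ and $1$. After shrinking the neighbourhood, we get a gluing datum over $\Lambda$ joining the two given ones.

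(2) Let $z$ be a coordinate on $\PP^1$ with $o=\infty$. Let $\cP$ be the blowup of $\PP^1\times\Aff^1$ at the points $(q_j,0)$, with the strict transforms of the constant sections. The functions $q_j+(z-q_j)/\lambda$ and $\lambda$ identify a neighbourhood of the $j$-th section with $\Aff^1\times\Aff^1$. Pull back the $j$-th chart by the first function, and delete the preimages of the other sections. This is a gluing datum over $\Aff^1$ whose fibre at $\lambda=1$ is the given one.

The fibre at $\lambda=0$ has a central component containing $o$, with $r$ further components attached. The $j$-th of these carries the $j$-th chart and is attached at its point $\infty$. Over the central component the target is a product with $\hA^n$, so every family of maps is constant there, with value $0$. The moduli stack is thus the product of the $r$ stacks for the individual charts, each with its constraint at the node. The same decomposition holds for $\fB$ near the image of this stack. On the central component $f^*T_{\fY/\cP}(-o)=\cO(-1)^n$ has no cohomology, so the obstruction theory is the direct sum of those of the factors. Hence the virtual degrees multiply.
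\end{proof}

\begin{definition}
We set $g_S=\sum_{D'\cdot\beta=0}c_{S,\beta}\,t^\beta$.
\end{definition}

The stack $\sN_0$ is a single unobstructed point, so $c_{S,0}=1$. If $\beta\ne0$ and $c_{S,\beta}\ne0$, then $e$ lies in $R_{L\cdot\beta}$, so $S\cap U$ is a component of $R_{L\cdot\beta}$. This proves the last two assertions of Theorem \ref{main}.

\section{Comparing the Virtual and Naive Counts}\label{compare}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\bP$, $\mu$ and $d$, and let $x\in U(K)$ be the generic point. We prove \eqref{formula} modulo classes of degree greater than $d$.

\medskip\noindent\textbf{Step 1: Fixing the domain.}
By Theorem \ref{shape}(1), stabilization is an isomorphism near $x_\out$ on the universal curve over $\sM(X,\bP,\bA)_x$. So $\psi_{x_\out}$ is pulled back from $\overline{\sM}_{0,k+1}$, where its $(k-2)$-nd power is the class of a point. Thus $N(\bP,\bA)$ is the virtual degree of the fibre $\sM_{x,\mu}$ over $\mu$.

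\medskip\noindent\textbf{Step 2: Decomposing the fibre.}
By Theorem \ref{shape}(2) and Lemma \ref{nef}(2), a point of $\sM_{x,\mu}$ consists of a curve $\gamma$ counted by some $\eta_\mu(\bP,\bA_0)$, together with tails in $U$ attached at unmarked points. The tails are attached at points of $\gamma^{-1}(R_d)$. By Lemma \ref{naive}, this is a finite set $q_1,\dots,q_r$ of unmarked points. Each $\gamma(q_j)$ lies over the generic point of a divisorial component $S_j$ of $R_d$, and $\gamma$ is transverse to $S_j$ there.

Let $\sM_{\gamma,\beta}$ be the locus where the main component is $\gamma$ and the tail at $q_j$ has class $\beta_j$, possibly zero. There are finitely many such loci. They are disjoint, and they are closed because the spaces of tails are proper. So they are open and closed substacks.

On these substacks $f^{-1}(D)$ is supported on the markings, so the log map to the Artin fan is determined by the marked curve. The virtual class is therefore given by $(R\pi_*f^*T_X^{log}(-x_\out))^\vee$ relative to the stack $\fB$ for $\cP=\PP^1$. In particular, $\sM_{\gamma,0}$ is a reduced point of virtual degree $1$. If no divisor of $U$ is covered by complete rational curves, then $r=0$, and Corollary \ref{equal} follows without using Section \ref{local}.

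\medskip\noindent\textbf{Step 3: The weight of a naive curve.}
Identify the completion of $\sH_K$ at $\gamma$ with $\hA^n$. The universal map restricts to a chart of type $S_j$ on a Zariski neighbourhood of each $q_j$. With $o=z_\out$, this is a gluing datum. We claim that $\sM_{\gamma,\beta}\cong\sN_\beta$ over $\fB$.

Near $q_j$, an object of either stack is a map to $X$, whose graph automatically factors through the completion along $Z_j$. Away from the $q_j$, the map $c$ is an isomorphism, and an object of $\sM_{\gamma,\beta}$ is an infinitesimal log deformation of $\gamma$. Give $\PP^1$ the log structure of its markings. Since $\gamma^*T_X^{log}$ is trivial, the map $\sH\times\PP^1\to X\times\PP^1$ is log \'etale along $\{\gamma\}\times\PP^1$. So on any open subset of $\PP^1$, infinitesimal log deformations of $\gamma$ correspond bijectively to maps to $\hA^n$. Under this correspondence the constraint $f(x_\out)=x$ becomes $f(o)=0$. The two descriptions are glued by the $G_j$, which proves the claim.

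The same correspondence identifies the torsors of local extensions, and hence the obstruction theories. By Proposition \ref{factor}, the total contribution of $\gamma$ is $t^{\bA_0}\prod_jg_{S_j}$, up to degree $d$.

By Lemma \ref{naive}, a divisorial component $S$ of $R_d$ occurs $\bA_0\cdot S-\sum p_i(S)$ times among the $S_j$. All other $g_S$ equal $1$ up to degree $d$. Summing over $\gamma$ gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frob}]
Define the mirror map by $\Phi(t^\bA)=t^\bA\prod_Sg_S^{\bA\cdot S}$. It is a continuous ring homomorphism which is the identity on the associated graded ring for the degree filtration. Hence it is an automorphism. Put $\vartheta'_p=\vartheta_p\prod_Sg_S^{p(S)}$, so that $\vartheta'_0=\vartheta_0$. By \eqref{formula} and \cite[Theorem 1.3]{J24},
\[\langle\vartheta'_{p_1}\cdots\vartheta'_{p_k}\rangle=\Phi\Big(\sum_\bA\eta(\bP,\bA)\,t^\bA\Big).\]
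Base change along $\Phi^{-1}$ gives the first assertion. For a Fano pair, $U$ is affine and all $g_S$ equal $1$. Since $D$ is ample, the contact orders bound the degrees of the curve classes, so all traces and structure constants are polynomials. This is the statement of \cite[Conjecture 1.4]{M}.
\end{proof}

\begin{example}
In Example \ref{running}, let $F$ be the fibre class, and let $\rho_1,\rho_2$ be the primitive contact orders with the two components of $D$. The pair deforms to $\PP^1\times\PP^1$ with two curves of bidegree $(1,1)$, and the rulings correspond to $F$ and $F+\sigma$. For $\bP=(\rho_1,\rho_2)$, the left side of \eqref{formula} is $t^F+t^{F+\sigma}$ by deformation invariance. The only naive curve on $\mathbb F_2$ is the fibre through $x$. Hence $g_\sigma=1+q$, where $q=t^\sigma$.

Now take $d$ copies of each $\rho_i$, and the class $dF+j\sigma$. In homogeneous coordinates, a naive curve amounts to a factorization of prescribed polynomials of degree $d$. On $\PP^1\times\PP^1$, two such polynomials are each split into factors of degrees $j$ and $d-j$. On $\mathbb F_2$, one is split into factors of degrees $j$, $j$ and $d-2j$. Formula \eqref{formula} becomes the classical identity
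\[\sum_j\binom dj^2q^j=\sum_j\frac{d!}{j!\,j!\,(d-2j)!}\,q^j(1+q)^{d-2j}.\]
\end{example}

\section{Counterexamples Without a Nef Divisor}

We now prove Theorem \ref{counter}. Its last assertion follows from the first two, since $N$ and $\eta$ give the $\vartheta_0$ coefficients in the two algebras by \cite[Theorem 9.3]{GS19} and \cite[Theorem 1.2]{KY}. We write $\rho_i$ for the primitive contact order with $D_i$.

We use the following description of log lifts. On a log curve, each coordinate $h_i$ of a tropical map is a section of the ghost sheaf, so it defines a line bundle with a section. A log lift of a stable map $f$ with this tropicalization is an isomorphism, for each $i$, of this pair with $f^*\cO(D_i)$ and its canonical section. In genus $0$ the line bundles are isomorphic as soon as \eqref{bal} holds.

\begin{proof}[Proof of Theorem \ref{counter}(1)]
We treat $n=3$. For larger $n$, take the product with $(\PP^1,\{0,\infty\})^{n-3}$. All the curves considered are constant in the new factors.

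\medskip\noindent\textbf{Step 1: The pair.}
Let $X_0$ be the toric $\PP^2$-bundle over $\PP^1$ with homogeneous coordinates $s_1,s_2,y_0,y_1,y_2$, of degrees $F$, $F$, $H$, $H-F$, $H-2F$. The classes $F$ and $H$ are nef, and $-K_{X_0}=3H-F$. The curve $Z=\{y_1=y_2=0\}$ has $F\cdot Z=1$ and $H\cdot Z=0$. Its normal bundle is $\cO(-1)\oplus\cO(-2)$, as in the Francia flip. Put
\[\phi_1=s_1y_0y_2+s_2y_1^2,\qquad\phi_2=y_0+s_1s_2y_2,\qquad U=\{\phi_1\phi_2\ne0\}.\]
These irreducible polynomials have degrees $2H-F$ and $H$, which form a basis of $\operatorname{Pic}X_0$. Also $\phi_1$ vanishes on the irrelevant locus. Scaling so that $\phi_1=\phi_2=1$ therefore gives
\[U=\{s_1y_2+s_2(y_1^2-s_1^2y_2^2)=1\}\subset\Aff^4.\]
So $U$ is affine. It contains the torus with coordinates $s_1$ and $y_1\pm s_1y_2$. The volume form $ds_1\wedge dy_1\wedge dy_2/(y_1^2-s_1^2y_2^2)$ on $U$ is an invariant form on this torus, so every snc compactification of $U$ is log Calabi--Yau. The degrees of $\phi_1$ and $\phi_2$ are independent and sum to $-K_{X_0}$, so the form has a simple pole along each of the two divisors.

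The divisor $\{\phi_2=0\}$ misses $Z$. The divisor $\{\phi_1=0\}$ contains $Z$, and is smooth along it except for an ordinary double point at $s_1=0$. Blow up this point, with exceptional divisor $E\cong\PP^2$. The boundary is now snc near $E$, near the strict transform of $Z$, and over $s_1s_2\ne0$. Let $(X,D)$ be a projective log resolution which is an isomorphism over the snc locus. Let $D_i$ be the strict transform of $\{\phi_i=0\}$, and continue to write $Z$ for its strict transform. Then $D_1\cap E$ is a smooth conic through the point $Z\cap E$.

Let $\ell$ be the class of a line in a general fibre, and $m$ the class of a line in $E$. The intersection numbers are
\[
\begin{array}{c|ccc}
&D_1&D_2&E\\\hline
\ell&2&1&0\\
Z&-3&0&1\\
m&2&0&-1
\end{array}
\]
and the other components of $D$ have degree zero on these curves. Take $\bP=(\rho_1,\rho_2)$ and $\bA=\ell+Z+m$.

\medskip\noindent\textbf{Step 2: There are no naive curves.}
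A naive curve with contact orders $\bP$ projects to a curve in $X_0$ of degree $1$ on both $2H-F$ and $H$. It has degree $-1$ on $H-2F$, so it lies in $\{y_2=0\}$ and misses a general point. Thus $\eta(\bP,\,\cdot\,)=0$.

\medskip\noindent\textbf{Step 3: There is at most one underlying stable map.}
Let $x$ be general, and project a point of $\sM(X,\bP,\bA)_x$ to $X_0$. The resulting cycle has degree $1$ on both $F$ and $H$, and it is reducible by the argument of Step 2. So it is the sum of a line in a fibre and a curve of $H$-degree zero. The latter has negative degree on $H-F$ and $H-2F$, so it is $Z$. By connectedness, the line joins $x$ to the point of $Z$ in the same fibre. All other nonconstant components lie in $E$. Since $\bA\cdot E=0$, they form one line, which passes through $Z\cap E$.

The line through $x$ meets $D_1$ in one point off $Z$, and $D_2$ in one point. Each of these points, and $x$, must carry either a marking or a contracted tree with at least two markings. There are only three markings, so all of them lie on this line. Stability then excludes contracted components. The line in $E$ now has a single special point, so it meets $D_1$ only there. It is therefore the tangent line to the conic at $Z\cap E$.

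The underlying stable map is thus a uniquely determined chain $\ell\cup Z\cup m$, and $\sM(X,\bP,\bA)_x$ is finite.

\medskip\noindent\textbf{Step 4: A log lift exists.}
Place the three vertices at $0$, $2\rho_1$ and $\rho_E$. The edges have contact orders $\rho_1$ and $\rho_E-2\rho_1$, and lengths $2$ and $1$. By the table, \eqref{bal} holds. For each boundary component $D_i$, the two sections to be matched vanish on the same components and have the same divisor on the others. So they differ by a locally constant scalar on the union of the components with $h_i=0$.

This union is connected except for $D_1$, where it is $\ell\sqcup m$. The function $h_1$ has slope $1$ at the node $\ell\cap Z$. Rescaling the smoothing parameter of this node by $c\in\kk^\times$ therefore changes the ratio of the two scalars by $c^{\pm1}$. For a suitable $c$ the ratio is $1$, and we obtain a log lift.

So $\sM(X,\bP,\bA)_x$ is nonempty, of dimension zero and of virtual dimension zero. Its virtual class is then a positive combination of its points, and $N(\bP,\bA)>0$.
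\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(2)]
Let $\mathbb F_1$ have homogeneous coordinates $s_1,s_2,r,c$, of degrees $F$, $F$, $\sigma$, $\sigma+F$. Let $X$ be the $\PP^2$-bundle over it with fibre coordinates $y_0,y_1,y_2$ of degrees $H,Y,Y$, where $Y=H-\sigma-2F$. Put
\[D_1=\{s_1y_1+s_2y_2=0\},\qquad D_2=\{r=0\},\qquad D_3=\{y_0=0\},\]
and let $D_4$ be a general member of the base point free system $|H|$. Then $D=\sum D_i$ is snc, of class $3H-F=-K_X$.

The complement of $D_1\cup D_2\cup D_3$ is $\{s_1y_1+s_2y_2=1\}\times\Aff^1_c$, so $U$ is affine. On this complement $D_4$ has an equation $1+cQ_1(s,y)+Q_2(s,y)$, with $Q_1$ a general bilinear form. After a linear change of coordinates which preserves $s_1y_1+s_2y_2$ and diagonalizes $Q_1$, the functions $s_1$, $s_2$, $Q_1$ and $1+cQ_1+Q_2$ are coordinates on a dense torus, on which the volume form is invariant.

Let $Z=\{y_1=y_2=0\}\cong\mathbb F_1$. It lies in $D_1$, misses $D_3$ and $D_4$, and has normal bundle $\nu=\cO(-\sigma-2F)^2$. Take $\bP=(\rho_3,\rho_4)$. Let $\bA$ be the class of a line in a fibre plus the class $\sigma+F$ in $Z$. Since $Y\cdot\bA=-1$, we have $\eta(\bP,\bA)=0$.

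Consider a stable map of class $\bA$ through a general point $x$. A curve not in $Z$ has non-negative degree on $Y$, and so has positive degree on $H=Y+\sigma+2F$. Hence exactly one nonconstant component is not in $Z$, and it has $H$-degree $1$. Since $Y\cdot\bA<0$, there are also components in $Z$. So the first component meets $Z$ and has positive degree on $Y$. It is therefore the line $\ell$ in a fibre joining $x$ to a point $q\in Z\setminus\sigma$. The rest is a member $C'$ of the pencil of curves of class $\sigma+F$ through $q$. One member is reducible, namely $F\cup\sigma$. So the space $\sM'$ of ordinary stable maps with one marking, mapping to $x$, is set-theoretically $\PP(T_qZ)\cong\PP^1$.

We next compare $\sM'$ with the log moduli space. As before, the markings $x_1,x_2$ must be the transverse intersections of $\ell$ with $D_3,D_4$. The contact orders are $\rho_1$ at $q$, and $\rho_2$ at the node of $F\cup\sigma$. There are no relations among the edge lengths, so the basic log structure is that of the curve. For $i=1,2$, the bundle $f^*\cO(D_i)$ has $h^0=1$ and $h^1=0$ on every fibre. Hence every family has a unique basic log lift, and $\sM(X,\bP,\bA)_x=\sM'$. The cone of $T_X^{log}\to T_X$ is $\bigoplus_i[\cO\to\cO(D_i)]$. After pulling back and twisting by $-x_\out$, the terms $i=1,2$ have no cohomology, and the terms $i=3,4$ account for the two extra markings. So we may compute with the ordinary obstruction theory of $\sM'$.

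The relative Euler sequence gives $H^1(f^*T_X(-x_\out))=H^1(C',\nu)$. The bundle $\nu(q)|_{C'}$ is a sum of line bundles of degree $-1$, or of bidegree $(0,-1)$ on $F\cup\sigma$. It has no cohomology, so the coboundary
\[\nu_q\otimes T_qC'\longrightarrow H^1(C',\nu)\]
is an isomorphism. The obstruction to smoothing the node $q$ is the restriction of this map to $T_q\ell\otimes T_qC'$. The node of $F\cup\sigma$ is smoothed within the pencil. The obstruction space of $\sM'$ is therefore the line $(\nu_q/T_q\ell)\otimes T_qC'$.

The virtual dimension is zero, so the tangent spaces are also one-dimensional, and $\sM'=\PP(T_qZ)$ as a scheme. Its obstruction bundle is the tautological bundle $\cO(-1)$. Thus $N(\bP,\bA)=-1$.
\end{proof}

\end{document}
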